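\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\la{\lambda}
\def\C{\mathbb C}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}

\begin{document}

\title{$R$-matrices with vector spectral parameter for spin chains in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a unitary regular $R$-matrix with crossing, every spectral parameter that is not a rapidity is shown to be a magnetic field, entering as it does in the asymmetric $XXZ$ chain. With $n$ states per site, the largest possible number of independent spectral parameters is $n$, except for $n=2,4,8$, where it is $3,6,9$.
\end{abstract}

Consider on $V\otimes V$, where $V=\C^n$ and $n\ge2$, the matrix $R=PL$ with $P$ the permutation and
\begin{equation}\label{tw}
L(\la,\mu)=F\,L_0(u,v)\,F,\qquad
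F=\exp\tfrac12\bigl(I\otimes y(\la)-y(\mu)\otimes I\bigr).
\end{equation}
The parameters $\la=(u,w)$ and $\mu=(v,w')$ are vectors. The matrices $y(\la)$ commute with each other, and $[y(\la)\otimes I+I\otimes y(\la),L_0]=0$. If $R_0=PL_0$ obeys the Yang--Baxter equation
\begin{equation}\label{yb}
R_{12}(\mu,\nu)R_{23}(\la,\nu)R_{12}(\la,\mu)=R_{23}(\la,\mu)R_{12}(\la,\nu)R_{23}(\mu,\nu)
\end{equation}
and the regularity condition
\begin{equation}\label{reg}
R(\la,\la)=I,
\end{equation}
then so does $R$ \cite{Re,Li}. Each direction $\xi$ in the parameter space gives a Hamiltonian density $h_\la(\xi)=\partial_\xi R(\la,\mu)|_{\mu=\la}$, where the derivative acts on the first argument. For (\ref{tw}) it equals
\begin{equation}\label{ham}
h_\la(\xi)=G\,h^0_u(\xi)\,G^{-1}+\tfrac12(\partial_\xi y\otimes I+I\otimes\partial_\xi y),
\qquad G=e^{(y\otimes I-I\otimes y)/2}.
\end{equation}
Thus $y$ produces an asymmetry and a magnetic field. The six-vertex $L_0$ with $y=\eta w\sigma^3$ gives Bibikov's two-parameter $R$-matrix for the asymmetric $XXZ$ chain \cite{Bi}. We prove a converse of this construction for all $n$, and we find how many spectral parameters an $R$-matrix can have.

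By a \emph{solution} we mean an invertible holomorphic matrix $R$ on $\mathcal D\times\mathcal D$ satisfying (\ref{yb}) and (\ref{reg}), where $\mathcal D\subset\C^d$ is a domain. We write $L=PR$ and $E=\End V$, and $E_0$ for the traceless matrices. \emph{Generic} means outside a proper analytic subset. We also use the following terms.
\begin{itemize}
\item $R$ is \emph{unitary} if $\mathcal D$ meets $\mathbb R^d$ and $R(\la,\mu)$ is unitary for real $\la,\mu$.
\item $R$ has \emph{crossing} if $\det L^{t_1}\not\equiv0$, where $t_1$ is partial transposition. Equivalently, $R\in E\otimes E$ has tensor rank $n^2$ at generic points.
\item The $d$ parameters are \emph{independent} if, at some point, the $d$ densities $h_\la(\partial/\partial\la_i)$ are linearly independent modulo the trivial densities $cI+z\otimes I-I\otimes z$.
\item Two solutions are \emph{equivalent} if they differ by a change of coordinates, a scalar factor and a conjugation of $L(\la,\mu)$ by $g(\la)\otimes g(\mu)$.
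\end{itemize}

For a chain of $N$ sites with parameters $\nu_1,\dots,\nu_N$ put
\[
T=L_{a1}(\la,\nu_1)\cdots L_{aN}(\la,\nu_N),\qquad t(\la)=\tr_aT,\qquad \bar t(\la)=\tr_aT^{-1}.
\]
Take the entries of $\bar t\,t$ for all chains, as functions of $\la$. The generic rank $r$ of their differentials is the \emph{number of rapidities}. Equivalent solutions have the same $r$. In the unitary case $\bar t=t^\dagger$ at real points, so $r$ counts the parameters that affect the moduli of the eigenvalues of $t$. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{theorem}\label{t1}
Near a generic real point, a unitary solution with crossing is equivalent to a matrix (\ref{tw}) with $u\in\C^r$ and diagonalizable $y(\la)$. Here $r\le2\Omega(n)$, and equality occurs for every $n$.
\end{theorem}

\begin{theorem}\label{t2}
The largest number of independent parameters of a unitary solution with crossing is $n$ if $n\ne2,4,8$. For $n=2,4,8$ it is $3,6,9$ respectively.
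\end{theorem}

For a sufficiently non-degenerate interaction unitarity is not needed. The \emph{interaction rank} of a density is the tensor rank of its component in $E_0\otimes E_0$.

\begin{theorem}\label{t3}
Let a solution with crossing have a density $h_\la(\xi)$ of interaction rank greater than $n^2/2$. Then $r=1$, and near a generic point the solution is equivalent to (\ref{tw}) with a scalar $u$. If the interaction rank is $n^2-1$, crossing holds automatically.
\end{theorem}

The asymmetric $XXZ$ density
\[
e^\psi\sigma^+\otimes\sigma^-+e^{-\psi}\sigma^-\otimes\sigma^++\tfrac12\,{\rm ch}\,\eta\;\sigma^3\otimes\sigma^3+\text{(field)}
\]
has interaction rank $3$ when ${\rm ch}\,\eta\ne0$. Commuting $2\times2$ matrices span at most one dimension modulo scalars. Hence no solution that produces this density has a third independent parameter, and the matrix of \cite{Bi} is maximal.

\medskip
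The proofs are based on the adjoint action of $L$. Equation (\ref{yb}) is equivalent to $L_{12}L_{13}L_{23}=L_{23}L_{13}L_{12}$ with the arguments $(\la,\mu)$, $(\la,\nu)$, $(\mu,\nu)$ in $L_{12}$, $L_{13}$, $L_{23}$. At $\nu=\la$ it gives the usual inversion relation $R(\la,\mu)R(\mu,\la)\in\C I$.

Assume crossing. Call $\la$ \emph{good} if neither $\det L^{t_1}(\la,\cdot)$ nor $\det L^{t_1}(\cdot,\la)$ vanishes identically. Around a generic point we choose a polydisc $U$ of good points, with coordinates $\la=(u,w)$, $u\in\C^r$, and centre $0$. We choose them so that each $u_i$ is an entry of some $\bar t\,t$, up to an additive constant, and all matrices $\bar t\,t$ depend on $u$ only. We shrink $U$ when necessary.

For fixed $\la$ define algebra homomorphisms $\Phi_\mu:E\to E\otimes E$ by
\[
\Phi_\mu(X)=L(\la,\mu)^{-1}(X\otimes I)L(\la,\mu)=\sum_{i,j}M_{ij}(\mu)X\otimes e_{ij}.
\]
The matrix $M(\mu)=(M_{ij}(\mu))$ has entries in $\End E$. We have
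\begin{gather}
L_{12}(\mu,\nu)M_1(\mu)M_2(\nu)=M_2(\nu)M_1(\mu)L_{12}(\mu,\nu),\label{rll}\\
\Phi_\la(X)=I\otimes X,\qquad \bar t\,t(\la)=\tr_E M_N(\nu_N)\cdots M_1(\nu_1).\label{char}
\end{gather}
Write $E_\la$ for $E$ regarded as a module for all the operators $M_{ij}(\mu)$, and call its submodules \emph{invariant}. The line $\C I$ is invariant. Subalgebras always contain $I$.

If $L^{t_1}(\la,\mu)$ is invertible, partial transposition shows that the elements $(X\otimes I)L(I\otimes Y)$ span $E\otimes E$. This means that $M(\mu)$ is invertible on $E\otimes V$. So for good $\la$ and generic $\mu$ the matrix $M(\mu)$ is invertible on every subquotient of $E_\la$, and every invariant $B$ satisfies
\begin{equation}\label{span}
\Phi_\mu(B)(I\otimes E)=B\otimes E=(I\otimes E)\Phi_\mu(B).
\end{equation}
The second equality follows in the same way from the invertibility of $(L^{-1})^{t_1}$, which is given by the inversion relation.

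The first lemma is a version of the uniqueness of $R$-matrices for real simple modules, due to Kang, Kashiwara, Kim and Oh \cite{KKKO}.

\begin{lemma}\label{l1}
Let $Y$ be an irreducible subquotient of $E_\la$. Near $\la$, the set of $\mu$ for which $M(\mu)$ vanishes on $Y$ is the zero set of one holomorphic function.
\end{lemma}

\begin{proof}
Restrict $M$ to $Y$ and assume $M\not\equiv0$. Let $C$ be a limit of the matrices $M(\mu)/\|M(\mu)\|$ along a sequence $\mu\to\la$. Then (\ref{rll}) holds with $\mu=\la$ and with $C$ in place of $M(\mu)$. It shows that the common kernel of the entries $C_\alpha$ and the sum of their images are both invariant. Hence the first is $0$ and the second is $Y$.

Let $D$ be another such limit. Letting $\nu\to\la$ and using $L(\la,\la)=P$, we get $C_\alpha D_\beta=D_\alpha C_\beta$. So $\sum C_\alpha y_\alpha=0$ implies $\sum D_\alpha y_\alpha=0$, and there is $\phi\in\End Y$ with $D_\alpha=\phi C_\alpha$ for all $\alpha$. Comparing (\ref{rll}) for $C$ and for $D$ gives $[\phi,M_{ij}(\nu)]C_\alpha=0$. By Schur's lemma $\phi$ is a scalar.

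All limits are therefore proportional to $C$. Choose a linear functional $\ell$ with $\ell(C)\ne0$. Then $\|M(\mu)\|\le{\rm const}\,|\ell(M(\mu))|$ near $\la$, and $\ell(M(\mu))$ is the required function.
\end{proof}

The next proof adapts Skryabin's argument for comodule algebras \cite{Sk}.

\begin{lemma}\label{l2}
Let $\la$ be good and let $A\subset B$ be invariant subalgebras. Then $B$ is free as a left and as a right $A$-module. The commutant $A'$ of $A$ in $E$ has dimension $n^2/\dim A$, and it is invariant for the solution with $L$ replaced by $L^{-1}$.
\end{lemma}

\begin{proof}
We treat right modules. The left case uses the other half of (\ref{span}). Let the simple $A$-modules have dimensions $\delta_j$, and multiplicities $\kappa_j$ in $B/B\,{\rm rad}A$. Choose an index maximizing $\kappa_j/\delta_j$, put $k=\kappa_j$ and $l=\delta_j$ for this index, and let $\mathfrak m$ be the corresponding maximal ideal. Then $W=B^l$ has $k$ generators $e_i$, and they form a basis of $W/W\mathfrak m$ over $A/\mathfrak m$.

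Let $J$ be the two-sided ideal generated by the coefficients $a_i$ of all relations $\sum e_ia_i=0$. Then $J\subset\mathfrak m$, and $W/WJ$ is free over $A/J$ with basis $e_i$. For generic $\mu$, (\ref{span}) shows that the $k$ elements $\Phi_\mu(e_i)$ generate the free module $(W/WJ)\otimes E$ of rank $k$ over $(A/J)\otimes E$. By dimension they form a basis. Applying $\Phi_\mu$ to a relation, we get $\Phi_\mu(a_i)\in J\otimes E$. Thus $\Phi_\mu(J)\subset J\otimes E$, and by continuity this holds for $\mu=\la$. So $I\otimes J\subset J\otimes E$. Since $I\notin J$, we have $J=0$ and $B^l\cong A^k$.

Now $B$ is projective and $\kappa_j=(k/l)\delta_j$ for all $j$. Let $\gamma=\gcd(\delta_j)$. Then $A\cong\Pi^\gamma$ for a projective module $\Pi$, so $B\cong(\Pi\otimes_AB)^\gamma$ and $\gamma$ divides every $\kappa_j$. Hence $k/l$ is an integer and $B$ is free.

Put $a=\dim A$. Since $E\cong A^{n^2/a}$, the endomorphisms of the right $A$-module $E$ form a space of dimension $n^4/a$. This dimension also equals $n^2\dim A'$. Finally, for $X\in A$ and $X'\in A'$,
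\[
[L(X'\otimes I)L^{-1},X\otimes I]=L\,[X'\otimes I,\Phi_\mu(X)]\,L^{-1}=0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l3}
For some $\la\in U$ there is a chain of invariant subalgebras
\[
\C I=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=E,\qquad r\le m\le2\Omega(n).
\]
Each $A_j$ is stable under conjugation by every constant invertible $K$ with $[K\otimes K,L]=0$.
\end{lemma}

\begin{proof}
Fix $\la$ and let $T_p=L_{a1}(\la,\mu)\cdots L_{ap}(\la,\mu)$. Put
\[
\mathcal N^p_\mu=\{X\in E:\ T_p^{-1}X_aT_p\in I\otimes\End V^{\otimes p}\}.
\]
This is a subalgebra, stable under the matrices $K$. It consists of the $X$ that all products of $p$ entries of $M(\mu)$ send into $\C I$. It is invariant, because (\ref{rll}) moves $M(\nu)$ through such products. The spaces $\mathcal N^p_\mu$ increase with $p$ and are constant from $p=n^2$ on. Call the limit $\mathcal N_\mu$.

For an analytic germ $Z$ at $\la$, let $A(Z)$ consist of the $X$ that lie in $\mathcal N_\mu$ for all $\mu\in Z$ near $\la$. Start from $Z_0=U$. Then $A(Z_0)=\C I$, because $M(\mu)$ is generically invertible on $E/\C I$.

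Suppose $A(Z_j)\ne E$. Choose an invariant $B\supset A(Z_j)$ with irreducible quotient, and let $f$ be the function that Lemma \ref{l1} gives for this quotient. By (\ref{char}), $f(\la)=0$. Put $Z_{j+1}=Z_j\cap\{f=0\}$. For $\mu\in Z_{j+1}$ the entries of $M(\mu)$ send $B$ into $\mathcal N_\mu$, so $B\subset A(Z_{j+1})$. We obtain a strictly increasing chain $A_j=A(Z_j)$ that ends in $E$. By Lemma \ref{l2} each dimension divides the next, so the length is at most $\Omega(n^2)=2\Omega(n)$.

Let $m$ be the largest length obtained for $\la\in U$. Consider the analytic set $\mathcal Z$ of pairs $(\la,\mu)\in U\times U$ with $\mathcal N_\mu=E$. Its fibre over each $\la$ contains a non-empty germ defined by at most $m$ equations. Hence $\dim\mathcal Z\ge 2d-m$.

Now fix $\mu$, take $p=n^2$, and let $(\la,\mu)\in\mathcal Z$. The Yang--Baxter equation gives
\[
T_p\,L_{a0}(\la,\nu)\,S=S\,L_{a0}(\la,\nu)\,T_p,\qquad S=L_{p0}(\mu,\nu)\cdots L_{10}(\mu,\nu).
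\]
So $X\mapsto T_p^{-1}X_aT_p$ embeds $E_\la$ in the module $\End V^{\otimes p}$ defined by conjugation with $S$. That module does not depend on $\la$, so the composition factors of $E_\la$ belong to a fixed finite list. By (\ref{char}) they determine $u(\la)$, which therefore takes finitely many values on the fibre of $\mathcal Z$ over $\mu$. Thus $\dim\mathcal Z\le2d-r$, and $r\le m$.
\end{proof}

We say that $R(\la,\mu)$ \emph{splits} if it is a tensor product of two $n\times n$ matrices.

\begin{lemma}\label{l4}
If $R(\la,\mu)$ splits whenever $\la,\mu\in U$ and $u(\la)=u(\mu)$, then near the centre of $U$ the solution is equivalent to (\ref{tw}).
\end{lemma}

\begin{proof}
Put $\bar\la=(u,0)$ and write $R(\la,\bar\la)=\alpha(\la)\otimes\beta(\la)$, with holomorphic factors equal to $I$ at $w=0$. The Yang--Baxter equation for $\la,\bar\la,\mu$ becomes
\[
L_{13}(\bar\la,\mu)^{-1}\alpha_1L_{13}(\la,\mu)\alpha_1^{-1}=L_{23}(\la,\mu)\beta_2L_{23}(\bar\la,\mu)^{-1}\beta_2^{-1}.
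\]
Both sides must act in the third space only. After conjugating $L$ by $\alpha(\la)\otimes\alpha(\mu)$ we therefore have
\begin{equation}\label{kk}
L(\la,\mu)=L(\bar\la,\mu)\,(I\otimes K(\la,\mu)).
\end{equation}
Substitution into the Yang--Baxter equation gives
\begin{equation}\label{sym}
[K(\la,\mu)\otimes K(\la,\nu),\,L(\mu,\nu)]=0 .
\end{equation}
Take $\nu=\bar\mu$, so that $L(\mu,\nu)=P(I\otimes K(\mu,\bar\mu))$. Then (\ref{sym}) says that $K(\la,\mu)$ is proportional to $K(\la,\bar\mu)$ and commutes with $K(\mu,\bar\mu)$.

Next let $\mu$ move along a ray from $0$ in the slice $w=0$. Let $h$ be the density in this direction and put $x=\tr_2h/n$. Differentiate (\ref{sym}) in $\mu$ at $\nu=\mu$ and take the trace over the second space. For $K=K(\la,\mu)$ this gives $K'=Kx-xK+cK$ with a scalar $c$. Define $g$ along the rays by $g'=-xg$, $g(0)=I$. It is a holomorphic function of $u$, and $g^{-1}Kg$ is constant along the rays up to a scalar factor.

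Conjugation of $L$ by $g^{-1}\otimes g^{-1}$ preserves the form (\ref{kk}). After it, $K(\la,\mu)$ is proportional to $K(\la):=K(\la,0)$. The matrices $K(\la)$ commute, and $[K(\la)\otimes K(\la),L]=0$. Using (\ref{kk}) twice, together with the inversion relation, we find
\[
L(\la,\mu)\propto(K(\mu)^{-1}\otimes I)\,L(\bar\la,\bar\mu)\,(I\otimes K(\la)).
\]
Put $y=\log K$ and conjugate by $e^{-y(\la)/2}\otimes e^{-y(\mu)/2}$. The result is (\ref{tw}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose first that the interaction rank is $n^2-1$. The tensor $I+\varepsilon h+O(\varepsilon^2)$, viewed as an $n^2\times n^2$ matrix, then has determinant $c\,\varepsilon^{n^2-1}+O(\varepsilon^{n^2})$ with $c\ne0$. This gives crossing.

In general the hypothesis on the rank holds at generic points, so we may assume it throughout $U$. Let $A$ be an invariant subalgebra of dimension $a$, with $1<a<n^2$. We have $\Phi_\mu(X)=R^{-1}(I\otimes X)R$. Differentiation at $\mu=\la$ gives $[h,I\otimes X]\in A\otimes E$ for $X\in A$, and hence $h\in A\otimes E+E\otimes A'$. By Lemma \ref{l2} the interaction rank is at most $a+n^2/a-2\le n^2/2$. So no such $A$ exists, and $r\le1$ by Lemma \ref{l3}.

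Let $u(\la)=u(\mu)$. On a chain with all $\nu_i=\mu$ we have $\bar t\,t(\la)=\bar t\,t(\mu)=I$. By (\ref{char}), all products of entries of $M(\mu)$ have trace zero on $E/\C I$. These entries thus generate a nilpotent algebra there and have a common kernel vector. So $\mathcal N^1_\mu\ne\C I$, and therefore $\mathcal N^1_\mu=E$. Conjugation by $R(\la,\mu)$ then preserves $I\otimes E$. Automorphisms of $E$ are inner, so $R(\la,\mu)$ splits and Lemma \ref{l4} applies. The value $r=0$ would make the interaction rank zero.
\end{proof}

For Theorem \ref{t1} we need the unit theorem of Rosenlicht and Samuel \cite{Ro}. It states that if $\mathcal A$ is a finitely generated integral domain over a field $\mathcal K$, and $\mathcal K$ is algebraically closed in the fraction field of $\mathcal A$, then the group $\mathcal A^\times/\mathcal K^\times$ is finitely generated.

\begin{proof}[Proof of Theorem \ref{t1}]
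The bound on $r$ is contained in Lemma \ref{l3}, and examples of equality are given below. Take $U$ with a real centre. Fix a real $\nu\in U$ and consider chains with all $\nu_i=\nu$. Let $\partial$ be one of the derivatives $\partial/\partial w_i$. We show that $t^{-1}\partial t$ has bounded range, and then that crossing forces it to be a sum of one-site terms.

The relation $L_{ab}T_aT_b=T_bT_aL_{ab}$ shows that the matrices $t(\la)$ commute. It also gives
\[
L_{ab}^{t_b}\,(T_b^{-1})^{t_b}\,T_a=T_a\,(T_b^{-1})^{t_b}\,L_{ab}^{t_b},
\]
so by crossing $t(\la)$ commutes with $\bar t(\mu)$. At real points $\bar t=t^\dagger$. Hence all $t(\la)$ and $\bar t(\la)$ are diagonal in one basis, first for real and then for complex $\la$. Let $\Lambda(\la)$ and $\bar\Lambda(\la)$ be their eigenvalues on one basis vector. Since $t(\nu)$ is the cyclic shift, $\Lambda\bar\Lambda=1$ at $\la=\nu$.

Let $\mathcal O$ be the algebra of functions on $U$ generated by the entries of $L(\la,\nu)^{\pm1}$. Let $\mathcal K$ be the field of those elements of its fraction field that do not depend on $w$. Differentiating a minimal polynomial shows that $\mathcal K$ is algebraically closed in this fraction field. We have $\Lambda,\bar\Lambda\in\mathcal O$ and $\Lambda\bar\Lambda\in\mathcal K^\times$, so $\Lambda$ is a unit of $\mathcal K[\mathcal O]$.

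By the unit theorem, the functions $\partial\Lambda/\Lambda$, for all eigenvalues and all $N$, span a finite-dimensional space. On this space every Taylor coefficient at $\nu$ is a linear combination of those of order at most some number $p$. We conclude:
\begin{itemize}
\item[$(*)$] Every Taylor coefficient of $t^{-1}\partial t$ at $\la=\nu$ is a linear combination of those of order at most $p$, where $p$ does not depend on $N$.
\end{itemize}

We now compute $t^{-1}\partial t$. For $X\in E_0$ write
\[
\Phi_\nu(X)=I\otimes\varphi(X)+\Psi(X),\qquad \Psi(X)\in E_0\otimes E.
\]
The matrix $\varphi(X)$ is traceless, and $\Psi$ is the action of $M(\nu)$ on $E_\la/\C I$. At $\la=\nu$ we have $\varphi={\rm id}$ and $\Psi=0$. For $\la$ near $\nu$ there is therefore a unique $X=X(\la)\in E_0$ such that $L^{-1}\partial L+X\otimes I-\Phi_\nu(X)$ has no component in $E_0\otimes I$. That is,
\begin{equation}\label{dl}
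\partial L+[L,X\otimes I]=L\,(I\otimes z+\Theta),\qquad z\in E,\quad\Theta\in E_0\otimes E_0 .
\end{equation}

Substitute (\ref{dl}) into $\partial t$. The commutators telescope and disappear under the trace. Move the auxiliary factor of $\Theta$ to the right around the ring, using $(Y\otimes I)L=L\,\Phi_\nu(Y)$. At each site the part $\varphi$ ends the process and the part $\Psi$ continues it. This gives
\[
t^{-1}\partial t=\sum_{x=1}^N\Bigl(z_x+\sum_{l=1}^{N-1}Q^{(l)}_{x,\dots,x+l}\Bigr)+O(|\la-\nu|^{N-1}).
\]
Here $Q^{(l)}$ is obtained from $\Theta$ by applying $\Psi$ to the auxiliary factor $l-1$ times and then applying $\varphi$. It does not depend on $N$, it is $O(|\la-\nu|^{l-1})$, and it is traceless in each of its two end sites. In particular, terms with different $(x,l)$ and $l<N/2$ are orthogonal to each other and to the one-site terms.

The Taylor coefficients of order at most $p$ involve only $l\le p+1$. Applying $(*)$ with large $N$, we see that every Taylor coefficient of $Q^{(p+2)}$ vanishes. Near $\nu$ the map $\varphi$ is injective. Since $\nu$ is good, $M(\nu)$ is invertible on $E_\la/\C I$ for generic $\la$, so $\Psi$ is injective for such $\la$. Therefore $\Theta\equiv0$.

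Integrate (\ref{dl}) along a segment on which $u$ is constant, starting from $L(\nu,\nu)=P$. The solution is $L(\la,\nu)=(g\otimes I)P(g^{-1}\otimes K)$, where $g'=Xg$ and $K'=Kz$. So $R(\la,\nu)$ splits for $\la$ near $\nu$ with $u(\la)=u(\nu)$. Splitting is the vanishing of certain $2\times2$ minors, which are holomorphic in $w(\la)$ and $\nu$. As $\nu$ was an arbitrary real point of $U$, splitting holds for all $\la,\nu\in U$ with $u(\la)=u(\nu)$, and Lemma \ref{l4} applies.

Finally, for the one-site chain with $\nu_1=0$, formula (\ref{kk}) gives $K(\la)=t(\bar\la)^{-1}t(\la)$. This matrix is diagonalizable, and so is its logarithm $y(\la)$.
\end{proof}

We turn to the number of parameters. Bring a unitary solution with crossing and independent parameters to the form (\ref{tw}), and let $\mathfrak t$ be the span of the matrices $y(\la)$. Let $s\le n-1$ be the dimension of the affine span of the weights of $\mathfrak t$ in $V$. It equals the dimension of $\mathfrak t$ modulo scalars. By (\ref{ham}) and independence, $d-r\le s$. With the chain of Lemma \ref{l3},
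\begin{equation}\label{ms}
d\le m+s .
\end{equation}

The algebra $E$ is graded by differences of weights, and the subalgebras $A_j$ are graded. The next lemma shows that a proper graded invariant subalgebra reduces the possible number $s$ of fields. We use the fact that in a finite-dimensional graded algebra of this kind the unit is a sum of primitive orthogonal idempotents of degree zero \cite{GG}. (The $\mathbb Z$-graded case suffices, since the degrees may be mapped generically to $\mathbb Z$.)

For a graded invariant subalgebra $A$ let $a=\dim A$, and let $q$ be the dimension of the span of its degrees. Let $\gamma$ be the greatest common divisor of the dimensions of its simple modules, and put $b=a/\gamma$. As a left module $A\cong\Pi^\gamma$ with $\dim\Pi=b$. In particular $A$ is an algebra of $\gamma\times\gamma$ matrices over another algebra, and $\gamma^2$ divides $a$.

\begin{lemma}\label{l5}
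We have $V\cong\Pi^{n/b}$ and
\[
q\le b-1,\qquad s\le q+n/b-1 .
\]
If $A$ is local, its set of degrees is centrally symmetric. If $a\ge3$, then $q\le a-2$.
\end{lemma}

\begin{proof}
The module $\Pi$ is faithful, and it can be graded by means of the idempotents just mentioned. The degrees of $A$ are then differences of the $b$ degrees of $\Pi$, so $q\le b-1$.

Let $\mathfrak t_A$ be the part of $\mathfrak t$ that commutes with $A$. It has at least $s-q+1$ joint eigenspaces $V_\sigma$ in $V$. They are projective $A$-modules, because $V^n\cong E$ is free. For $X\in A$ and $y\in\mathfrak t_A$, the element $\Phi_\mu(X)$ commutes with $y\otimes I+I\otimes y$ and with $y\otimes I$. So $A$ acts on $A\otimes V_\sigma$ through $\Phi_\mu$.

For generic $\mu$ this module is free, because $X\otimes v\mapsto\Phi_\mu(X)(I\otimes v)$ is an isomorphism from the free module. For $\mu=\la$ it is the projective module $V_\sigma^{\,a}$. A projective module is isomorphic to all its small deformations. Indeed, write it as $\bigoplus Ae_i$ with generators $v_i$, and send $e_i$ to the deformed action of $e_i$ on $v_i$. Hence $V_\sigma^{\,a}\cong A^{\dim V_\sigma}$. The multiplicities of the indecomposable summands of $\Pi$ are coprime, so $V_\sigma$ is a multiple of $\Pi$. This gives $V\cong\Pi^{n/b}$ and $s-q+1\le n/b$.

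The trace form identifies the bimodules $E$ and $E^*$, and $E$ is free on both sides. Hence $A^*\cong A$ as left modules. If $A$ is local, its socle is therefore one-dimensional. A homogeneous functional that is non-zero on the socle gives a non-degenerate pairing on $A$, which proves the central symmetry.

If $q=a-1$, the non-zero degrees are linearly independent, and $A=\C I\oplus J$ with $J^2=0$. For $a\ge2$ the socle is $J$, so $a=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l2}, Lemma \ref{l5} also applies to the commutants $A_j'$, with the same $s$. If $1<b<n$, it gives
\begin{equation}\label{half}
s\le b+n/b-2\le n/2 .
\end{equation}
If some $A_j$ with $0<j<m$ has dimension different from $n$, then $A_j$ or $A_j'$ has $1<a<n$, and (\ref{half}) holds.

For $n=2$, (\ref{ms}) gives $d\le3$. Let $n\ge3$. If $m\le1$, then $d\le n$. If $m=2$, then either (\ref{half}) holds with $n$ composite, or $A_1$ has $a=b=n$ and $s\le q\le n-2$. In both cases $d\le n$. If $m\ge3$, then $n$ is composite, (\ref{half}) holds, and $d\le2\Omega(n)+n/2$. This is at most $n$ unless $n=4,6,8$, and for $n=4$ it equals $6$. Two cases remain to be excluded.

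Suppose $n=8$, $m=6$, $s=4$. Then $\dim A_j=2^j$. If $A_2$ has $\gamma=1$, then $q\le2$, $b=4$ and $s\le3$. Otherwise $A_2$ is the algebra of $2\times2$ matrices, with $q\le1$, and $A_3$ is its tensor product with a graded algebra of dimension $2$. Then $A_3$ has $q\le2$ and $b=4$, and again $s\le3$.

Suppose $n=6$, $m=4$, $s=3$. If $A_1$ or $A_3'$ has dimension $3$, it has $q\le1$ and $b=3$, so $s\le2$. Therefore $A_1,A_2,A_3$ have dimensions $2,6,18$. For $A_1$ we must have $q=1$, so $A_1=\C I\oplus\C x$ with $x$ of degree $\alpha\ne0$ and $x^2=0$. The module $V$ is free over $A_1$, so its weights are $\omega_i$ and $\omega_i+\alpha$, $i=1,2,3$. As $s=3$, they are the six vertices of a triangular prism.

For $A_2$ we have $b=6$, so $V\cong A_2$ and $q=3$. If $A_2$ were not local, $V$ would be a sum of two non-zero graded $A_2$-submodules. The weights of each would be a union of pairs $\{\omega_i,\omega_i+\alpha\}$, and this would give $q\le2$. So $A_2$ is local, and the weights of $V$ are a translate of its degrees. They are then centrally symmetric, which the prism is not. This completes the upper bounds.

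For the lower bounds, take in (\ref{tw}) Yang's matrix and a diagonal field,
\[
R_0=\frac{I+i(u-v)P}{1+i(u-v)},\qquad y=i\,{\rm diag}(w_1,\dots,w_{n-1},0).
\]
This solution is unitary, has crossing by Theorem \ref{t3}, and has $n$ independent parameters.

For $n=2$ take the free-fermion solution \cite{KBI,BBF}
\[
R(\la,\mu)=(g_{11}g_{22})^{-1/2}
\begin{pmatrix}g_{11}&&&\\&1&g_{12}&\\&-g_{21}&1&\\&&&g_{22}\end{pmatrix},
\qquad (g_{ij})=G_\mu^{-1}G_\la,
\]
where $G_\la$ runs over a neighbourhood of the identity in $SL_2(\C)$. Choose coordinates that are real on $SU(1,1)$, where $R$ is unitary. The determinant of $L^{t_1}$ is $(g_{12}g_{21})^2$ times a non-vanishing factor. The densities span $\sigma^+\otimes\sigma^-$, $\sigma^-\otimes\sigma^+$ and $\sigma^3\otimes I+I\otimes\sigma^3$, so $d=3$. Tensor products of two and three copies, each with its own parameters, give $d=6$ for $n=4$ and $d=9$ for $n=8$.
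\end{proof}

It remains to attain $r=2\Omega(n)$. Let $\omega=e^{2\pi i/n}$. For an operator $e$ with $e^n=I$ put
\[
S(\alpha;e)=\frac{\sum_{j=0}^{n-1}x_j(\alpha)e^j}{\sum_{j=0}^{n-1}x_j(\alpha)},\qquad
x_j(\alpha)=\prod_{k=0}^{j-1}\frac{\sin(\pi k/n+\alpha)}{\sin(\pi(k+1)/n-\alpha)} .
\]
We use two results of Fateev and Zamolodchikov \cite{FZ}. First, if $ef=\omega^{\pm1}fe$, then
\[
S(\alpha;e)S(\alpha+\beta;f)S(\beta;e)=S(\beta;f)S(\alpha+\beta;e)S(\alpha;f).
\]
Second, the eigenvalue of $S(\alpha;e)$ at $e=\omega^j$ is
\[
s_j(\alpha)=\prod_{k=1}^j\frac{\sin(\pi(k-\frac12)/n-\alpha)}{\sin(\pi(k-\frac12)/n+\alpha)}.
\]
Thus $S(\alpha;e)S(-\alpha;e)=I$, and $S$ is unitary for imaginary $\alpha$.

Let $Z$ and $X$ be the clock and shift matrices, and put $e=Z\otimes Z^{-1}$ and $\alpha_{jk}=i(\la_j-\mu_k)$. The usual checkerboard product \cite{BPA}
\[
R(\la,\mu)=S(\alpha_{12};e)\,S(\alpha_{11};X\otimes I)\,S(\alpha_{22};I\otimes X)\,S(\alpha_{21};e)
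\]
is a unitary solution for small $\la,\mu\in\C^2$. As a tensor in $E\otimes E$, written in the eigenbasis of $Z$, it is proportional to the matrix $D_1(C_{12}\otimes C_{21})D_2$. Here $D_k$ is diagonal with entries $x_j(\alpha_{kk})$, each repeated $n$ times. The matrix $C_{kl}$ is the circulant with entries $s_j(\alpha_{kl})$, and its eigenvalues are proportional to $x_j(\alpha_{kl})$.

For small $\alpha\ne0$ all $x_j(\alpha)$ are non-zero, while $x_j(0)=\delta_{j0}$. Near a point with $\la_1\ne\la_2$ the tensor rank of $R$ is therefore $n^c$, where $c$ is the number of indices $k$ with $\la_k\ne\mu_k$. Take the tensor product of these solutions over the prime factors of a given dimension $n$. It has $2\Omega(n)$ parameters, it has crossing, and locally it splits only for $\la=\mu$. A matrix (\ref{tw}) splits whenever $u=v$. So the part of Theorem \ref{t1} already proved gives $r=2\Omega(n)$.

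Neither hypothesis of Theorem \ref{t2} can be dropped. The diagonal solution $R=\exp i\sum_{j,k}(\la_{jk}-\mu_{jk})\,e_{jj}\otimes e_{kk}$ is unitary but has no crossing, and $n^2-n$ of its parameters are independent. Without unitarity one may insert into Yang's matrix a field $y$ ranging over the commuting block matrices $\left(\begin{smallmatrix}0&*\\0&0\end{smallmatrix}\right)$, which gives $\lfloor n^2/4\rfloor+1$ independent parameters.

The construction (\ref{tw}) is a case of Reshetikhin's twist \cite{Re}. Links \cite{Li} used it to obtain non-additive $R$-matrices with field terms from quantum superalgebras; for the $XXZ$ chain see \cite{Hl,Bi}. Other solutions with several parameters are given in \cite{BDGZ,Kh}. For $n=2$, regular solutions with a scalar non-additive parameter were classified in \cite{dL,CdL}, and the six-vertex Yang--Baxter relations were organized into a groupoid in \cite{BN}. For general $n$, the recent criterion of \cite{SSI} decides whether a Hamiltonian has an additive $R$-matrix. We know of no earlier converse of (\ref{tw}), or exact count of parameters, in arbitrary dimension. The normal forms obtained here are local, and the matrices $R_0$ themselves are not classified.

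\end{document}
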